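\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Kt}{\widetilde K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\dm}{\mathbin{\Diamond}}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\title{Topological Centres of Quantum Group Convolution Algebras\\ and Quantum $SU(1,1)$}
\author{Claude}
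\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a second countable, co-amenable locally compact quantum group. We determine how far the Lau--Losert theorem on the topological centres of $L^1(G)^{**}$ extends to $\G$. Each of the two topological centres of $L^1(\G)^{**}$ is shown to be the direct sum of $L^1(\G)$ and an ideal with zero multiplication, and its positive elements all belong to $L^1(\G)$. A parallel result holds for $\LUC(\G)^*$, without co-amenability.

We then compute both centres for the extended quantum $SU(1,1)$ group of Koelink and Kustermans. The two ideals are non-zero, and they are governed by the zeros of an explicit infinite product. Neither centre contains the other, and their intersection is strictly larger than $L^1(\G)$. Thus the two topological centres of a quantum group convolution algebra need not coincide.
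\end{abstract}

\section{Introduction}

The bidual of a Banach algebra $A$ carries two Arens products. Their discrepancy is measured by two topological centres $Z_1$ and $Z_2$, both of which contain $A$. If $Z_1=Z_2=A$, the algebra is called \emph{strongly Arens irregular} \cite{DL}. Lau and Losert \cite{LL1} proved that $L^1(G)$ has this property for every locally compact group $G$. Earlier, Lau \cite{La} had shown that the topological centre of $\LUC(G)^*$ is the measure algebra $M(G)$. On the dual side, the Fourier algebra $A(G)$ is strongly Arens irregular for many amenable groups \cite{LL2}.

These algebras are the commutative and the co-commutative instances of the convolution algebra $L^1(\G)$ of a co-amenable locally compact quantum group. The \emph{topological centre problem} for quantum groups asks what $Z_1$ and $Z_2$ are in general, and how much of the classical theorems survives. It has been studied by Hu, Neufang and Ruan \cite{HNR1,HNR2,HNR3}, who characterize minimality of the centres in several ways. In both classical situations one has $Z_1=Z_2$: for $L^1(G)$ by the Lau--Losert theorem, and for $A(G)$ by commutativity. To our knowledge, it has remained open whether this equality holds for all quantum groups.

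Our results are as follows.
\begin{itemize}
\item[(a)] For every second countable, co-amenable $\G$ we have $Z_i=L^1(\G)\oplus N_i$, where $N_i$ is an ideal of $Z_i$ in which all products vanish. Every \emph{positive} element of $Z_i$ lies in $L^1(\G)$. Lau's theorem holds in the same sense for all second countable $\G$ (Theorem \ref{general}).
\item[(b)] For the extended quantum $SU(1,1)$ group \cite{KK}, which is co-amenable \cite{Ca}, we determine $N_1$ and $N_2$ completely (Theorem \ref{main}).
\item[(c)] For this quantum group, $Z_1\not\subseteq Z_2$, $Z_2\not\subseteq Z_1$ and $Z_1\cap Z_2\ne L^1(\G)$. Each of these facts is witnessed by a Banach limit of matrix coefficients (Corollary \ref{asym}).
\item[(d)] For the same quantum group, the topological centre of $\LUC(\G)^*$ is strictly larger than $M(\G)$ (Corollary \ref{luc}).
\end{itemize}
So the classical theorems hold up to a square-zero ideal. This ideal cannot be omitted, and it depends on the side.

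Losert has announced that $A(SU(3))$ is not strongly Arens irregular (cf.\ \cite{HNR1,HNR2}). We know of no published proof, and we make no use of the statement. It would give a co-amenable quantum group with non-minimal centres. As it concerns a commutative algebra, it has no bearing on the equality $Z_1=Z_2$. Outside the class of quantum groups, algebras with different topological centres are known: see \cite{LU,DL}, and Losert's study \cite{Lo} of convolution algebras on homogeneous spaces and hypergroups.

Our method is to read $m\in Z_1$ as a commutation relation between slice maps attached to non-normal functionals. We test this relation on operators built from mutually orthogonal blocks, which are recovered as weak$^*$ limits of translates. This way of deriving continuity from commutation is due to Hofmeier and Wittstock \cite{HW} and to Neufang \cite{N1,N2}; we combine it with Phillips's lemma. For a quantum group, only certain operators can be recovered in this manner, and $N_1$ annihilates those. For quantum $SU(1,1)$, the product of two functionals far from the identity is asymptotically described by convolution with a fixed sequence in $\ell^1(\Z)$. The elements of $N_1$ come from the zeros of its Fourier transform.

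Section 2 fixes the notation, and Section 3 contains the general theorem. In Section 4 we recall the comultiplication of quantum $SU(1,1)$ and find its asymptotic behaviour. The centres are computed in Section 5, and (c) and (d) are deduced in Section 6.

\section{Preliminaries and notation}

Let $\M$ be a von Neumann algebra. For $n\in\M^*$ and $\Theta\in\M\vt\M$, define $(\id\otimes n)\Theta\in\M$ by
\[
\langle(\id\otimes n)\Theta,\omega\rangle=n\big((\omega\otimes\id)\Theta\big)\qquad(\omega\in\M_*).
\]
Define $(m\otimes\id)\Theta$ symmetrically. These are the amplifications of \cite{N1}, in the case of functionals. They commute with normal completely bounded maps acting in the other variable \cite[\S5]{N1}. We put
\[
[m,n](\Theta)=m\big((\id\otimes n)\Theta\big)-n\big((m\otimes\id)\Theta\big).
\]
This number has modulus at most $2\|m\|\|n\|\|\Theta\|$. It vanishes if $m$ or $n$ is normal, and if $\Theta$ is an elementary tensor. If $m=m(E\cdot E)$ and $n=n(F\cdot F)$ for projections $E,F$, it is unchanged when $\Theta$ is compressed by $E\otimes F$. If $n$ is the weak$^*$ limit of a bounded sequence $(\omega_k)$ in $\M_*$ along an ultrafilter $\U$, then
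\begin{equation}\label{ultra}
[m,n](\Theta)=m\Big(w^*\text{-}\lim_\U\,(\id\otimes\omega_k)\Theta\Big)-\lim_\U m\big((\id\otimes\omega_k)\Theta\big).
\end{equation}

Now let $\G=(\M,\Delta)$ be a locally compact quantum group \cite{KV}. Write $A=L^1(\G)=\M_*$, with the product $u*v=(u\otimes v)\circ\Delta$. We call $\G$ \emph{second countable} if $A$ is separable. It is \emph{co-amenable} if and only if $A$ has a bounded approximate identity \cite{BT}. For $m,n\in\M^*$ let
\[
L_m=(m\otimes\id)\Delta,\qquad R_n=(\id\otimes n)\Delta.
\]
The Arens products on $A^{**}=\M^*$ are $m\bx n=m\circ R_n$ and $m\dm n=n\circ L_m$.

\begin{defi}
The topological centres of $A^{**}$ are
\begin{align*}
Z_1&=\{m\in\M^*: m\bx n=m\dm n\text{ for all }n\in\M^*\},\\
Z_2&=\{n\in\M^*: m\bx n=m\dm n\text{ for all }m\in\M^*\}.
\end{align*}
\end{defi}

Both are closed subalgebras containing $A$, and $m\in Z_1$ if and only if $n\mapsto m\bx n$ is weak$^*$ continuous \cite{LU}. Flipping the comultiplication interchanges $Z_1$ and $Z_2$.

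Let $\C=C_0(\G)$, let $M(\C)\subseteq\M$ be its multiplier algebra, and let $\C^\perp$ be the annihilator of $\C$ in $\M^*$. The space $\LUC(\G)$ is the closed linear span of $\{L_uz:u\in A,\ z\in\M\}$. We use the following standard facts; see \cite{KV,Ru,HNR3}.
\begin{itemize}
\item $\C$ is a weak$^*$ dense $C^*$-subalgebra of $\M$, and it is separable if $A$ is. The sets $(1\otimes\C)\Delta(\C)$ and $(\C\otimes1)\Delta(\C)$ lie in $\C\otimes_{\min}\C$.
\item $A$ is a closed ideal of $M(\G)=\C^*$.
\item $\C\subseteq\LUC(\G)$, and $L_uz,R_uz\in M(\C)$ for all $u\in A$ and $z\in\M$.
\item Strict extension embeds $M(\G)$ in $\LUC(\G)^*$. For $\mu\in M(\G)$ and $u\in A$, one has $\mu\circ L_u=u*\mu\in A$.
\end{itemize}

The map $R_n$ depends only on the restriction of $n$ to $\LUC(\G)$, and $R_nL_u=L_uR_n$ for $u\in A$. Hence $\bx$ induces a product on $\LUC(\G)^*$. Its topological centre $Z_t(\LUC(\G)^*)$ consists of those $m$ for which $n\mapsto m\bx n$ is weak$^*$ continuous. Since $(m\bx n)(L_uz)=((m\circ L_u)\bx n)(z)$, we have
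\begin{equation}\label{luccentre}
m\in Z_t(\LUC(\G)^*)\iff m\circ L_u\in Z_1\text{ for all }u\in A.
\end{equation}

\section{The Lau--Losert theorem up to a square-zero ideal}

In this section we prove the part of the classical theory that is valid in general.

\begin{theorem}\label{general}
Let $\G$ be a second countable locally compact quantum group.
\begin{itemize}
\item[(i)] If $\G$ is co-amenable, then for $i=1,2$ we have $Z_i=L^1(\G)\oplus N_i$, where $N_i=Z_i\cap\C^\perp$. The space $N_i$ is an ideal of $Z_i$ with $N_i\bx N_i=0$. Every positive element of $Z_i$ belongs to $L^1(\G)$.
\item[(ii)] We have $Z_t(\LUC(\G)^*)=M(\G)\oplus N$, where $N$ consists of the elements of $Z_t(\LUC(\G)^*)$ vanishing on $\C$. Moreover $N\bx N=0$, and every positive element of $Z_t(\LUC(\G)^*)$ belongs to $M(\G)$.
\end{itemize}
\end{theorem}

We need three preparatory results. The first will be used again in Section 5.

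\begin{lemma}\label{hump}
Let $\M$ be a von Neumann algebra, $m\in\M^*$ and $y\in\M$. Let $(T_k)$ be a bounded sequence of linear maps on $\M$, and let $J\mapsto z_J$ be a bounded, finitely additive map from the subsets of $\N$ to $\M$. Suppose that
\begin{itemize}
\item[(i)] $m(w^*\text{-}\lim_\U T_kz_J)=\lim_\U m(T_kz_J)$ for all $J$ and all free ultrafilters $\U$;
\item[(ii)] $T_kz_J-1_J(k)y\to0$ weak$^*$ for all $J$;
\item[(iii)] $m(T_kz_{\{s\}})=0$ for all $k,s\in\N$.
\end{itemize}
Then $m(y)=0$.
\end{lemma}

\begin{proof}
The set functions $\lambda_k(J)=m(T_kz_J)-1_J(k)m(y)$ are bounded and finitely additive. By (i) and (ii), $\lambda_k(J)$ tends to $0$ along every free ultrafilter. So $\lambda_k(J)\to0$ for each $J$. Phillips's lemma \cite[Ch.\ VII]{Di} now gives $\sum_s|\lambda_k(\{s\})|\to0$. By (iii), this sum equals $|m(y)|$.
\end{proof}

\begin{lemma}\label{essential}
Let $\G$ be second countable and co-amenable. Every $m\in Z_1$ lies in the norm closure of $m\bx A$. Every $m\in Z_2$ lies in the norm closure of $A\bx m$.
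\end{lemma}

\begin{proof}
Let $(e_k)$ be a sequential bounded approximate identity of $A$. Each of its weak$^*$ cluster points $n$ satisfies $R_n=\id$. Hence $m\bx e_k\to m$ weak$^*$ for $m\in Z_1$. Weak$^*$ convergent sequences in the dual of a von Neumann algebra converge weakly \cite{Pf}, and the first assertion follows. The second is symmetric.
\end{proof}

\begin{prop}\label{annih}
Let $\G$ be second countable. If $m\in Z_1\cap\C^\perp$ and $n\in\C^\perp$, then $m\bx n=0$.
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{local}
L_uz,\ R_uz\in\C\qquad(u\in A,\ z\in\C\M\C).
\end{equation}
Indeed, the functionals $v(b\cdot b')$, with $v\in A$ and $b,b'\in\C$, are dense in $A$. So the inclusion $(1\otimes\C)\Delta(\C)\subseteq\C\otimes_{\min}\C$ shows that $R_uz$ lies in the closed span of $\C\M\C$. An approximate unit $(e_\lambda)$ of $\C$ therefore satisfies $e_\lambda R_uz\to R_uz$ in norm. Since $R_uz\in M(\C)$, we get $R_uz\in\C$. The argument for $L_uz$ is the same.

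The product $m\bx n$ depends only on $n|_{M(\C)}$. This restriction is a linear combination of states vanishing on the ideal $\C$. Extending these states, we may assume that $n$ is a state of $\M$. Fix $z\in\M$ with $\|z\|\le1$, and put $y=R_nz$. We have to show that $m(y)=0$.

Let $(u_i)$ be a dense sequence of normal states, and let $h\in\C$ be strictly positive. The spectral projections $1_{[\varepsilon,\infty)}(h)$ belong to $\C\M\C$ and increase to $1$ as $\varepsilon\downarrow0$. Starting with $p_0=0$, we choose normal states $\omega_k$ and such projections $p_k\ge p_{k-1}$ so that, for $i\le k$,
\begin{gather*}
|(u_i*\omega_k)(z)-u_i(y)|<1/k,\qquad (u_i*\omega_k)(p_{k-1})<1/k,\\
(u_i*\omega_k)(1-p_k)<1/k.
\end{gather*}
The first two conditions hold once $\omega_k$ is sufficiently weak$^*$ close to $n$, because $n(L_{u_i}z)=u_i(y)$ and, by \eqref{local}, $n(L_{u_i}p_{k-1})=0$. The third is then met by taking $p_k$ large.

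Put $r_k=p_k-p_{k-1}$ and $z_J=\sum_{k\in J}r_kzr_k$. For $i\le k$, the state $\varrho=u_i*\omega_k$ satisfies $\varrho(1-r_k)<2/k$. Hence $\|\varrho-\varrho(r_k\cdot r_k)\|\le2\sqrt{2/k}$. As $r_kz_Jr_k=1_J(k)r_kzr_k$, we obtain
\[
|u_i(R_{\omega_k}z_J)-1_J(k)u_i(y)|\le4\sqrt{2/k}+1/k.
\]
Thus $T_k=R_{\omega_k}$ satisfies condition (ii) of Lemma \ref{hump}. Condition (i) holds because $m\in Z_1$, and (iii) follows from \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i) It suffices to treat $Z_1$. Let $m\in Z_1$. By Lemma \ref{essential}, $m|_\C$ is a norm limit of functionals $(m|_\C)*u$, which belong to $A$. So $m=u_0+m_0$ with $u_0\in A$ and $m_0\in N_1$. The sum is direct since $\C$ is weak$^*$ dense. By Proposition \ref{annih} we have $N_1\bx N_1=0$. Since $L_u$ and $R_u$ preserve $\C$, the space $N_1$ is an ideal.

We claim that $m_0(1)=0$. This is clear if $\C$ is unital. Otherwise there is a state $n\in\C^\perp$, and $m_0(1)=(m_0\bx n)(1)=0$. Now let $m$ be positive. For positive $x\in M(\C)$ and an approximate unit $(e_\lambda)$ of $\C$,
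\[
m_0(x)=\lim_\lambda m\big((1-e_\lambda)x(1-e_\lambda)\big)\ge0.
\]
Hence $m_0$ vanishes on $M(\C)$. So $m_0\bx A=0$, and Lemma \ref{essential} gives $m_0=0$.

(ii) By \eqref{luccentre}, $M(\G)$ lies in the topological centre. This gives the decomposition. Let $m_0\in N$ and $n\in\C^\perp$. For $u\in A$ we have $m_0\circ L_u\in Z_1\cap\C^\perp$, so Proposition \ref{annih} yields
\[
(m_0\bx n)(L_uz)=((m_0\circ L_u)\bx n)(z)=0\qquad(z\in\M).
\]
Thus $m_0\bx n=0$, and $m_0(1)=0$ as before. Finally, suppose that $\mu+m_0$ is positive, where $\mu\in M(\G)$. Extend it to a positive functional on $M(\C)$. The argument of (i) then shows that $m_0=0$.
\end{proof}

\section{The comultiplication of quantum $SU(1,1)$ at infinity}

From now on $0<q<1$, and $\G=(\M,\Delta)$ is the quantum group $\widetilde{SU}_q(1,1)$. We begin by stating the facts that we need from \cite[\S\S2--3]{KK}; see also \cite{GKK}. We use the notation $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b;q)_n=(a;q)_n(b;q)_n$ of \cite{GR}.

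Let $I=-q^{\N}\cup q^{\Z}$, where $\N=\{1,2,\dots\}$. Let $K=\ell^2(I)$, with basis $(\delta_p)$ and matrix units $e_{pp'}$, and let $\zeta$ be the identity function on $\T$. Then
\[
\M=L^\infty(\T)\vt\B(K),\qquad\text{acting on }H=L^2(\T)\otimes K.
\]
In particular $\G$ is second countable. It is co-amenable by \cite[Theorem A]{Ca}.

For $x\in\pm q^\Z$ put
\begin{gather*}
\chi(x)=\log_q|x|,\qquad\kappa(x)=\sgn(x)x^2,\\
\nu(x)=q^{(\chi(x)-1)(\chi(x)-2)/2},\qquad\eta(x)=\sgn(x)^{\chi(x)}.
\end{gather*}
Let $s(x,y)=-1$ if $x>0>y$, and $s(x,y)=1$ otherwise. Put
\[
c_q=\frac1{\sqrt2\,q\,(q^2,-q^2;q^2)_\infty},\qquad
\Psi(a;b;w)=\sum_{n\ge0}\frac{(a;q^2)_n(bq^{2n};q^2)_\infty}{(q^2;q^2)_n}(-1)^nq^{n(n-1)}w^n.
\]
For $p,x,y\in I$ with $\sgn p=\sgn(xy)$, define
\begin{equation}\label{ap}
\begin{split}
a_p(x,y)={}&c_q\,s(x,y)(-1)^{\chi(p)}(-\sgn y)^{\chi(x)}\,|y|\,\nu(py/x)\\
&\times\sqrt{\frac{(-\kappa(p),-\kappa(y);q^2)_\infty}{(-\kappa(x);q^2)_\infty}}\;
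\Psi\big(-q^2/\kappa(y);\,q^2\kappa(x/y);\,q^2\kappa(x/p)\big).
\end{split}
\end{equation}
For all other $p,x,y\in\pm q^\Z$, set $a_p(x,y)=0$. One has
\begin{equation}\label{orth}
\sum_pa_p(x,y)^2=1,\qquad a_p(x,y)=\eta(p)\eta(x)\eta(y)\,a_p(y,x)\qquad(x,y\in I).
\end{equation}
For $r,s,m\in\Z$ and $p\in I$, let
\[
F_{r,s,m,p}=\sum_{\chi(y/x)=m}a_p(x,y)\,(\zeta^{r+\chi(y/p)}\otimes\delta_x)\otimes(\zeta^{s-\chi(x/p)}\otimes\delta_y).
\]
These vectors form an orthonormal basis of $H\otimes H$. The comultiplication is given by
\[
\Delta(\zeta^j\otimes e_{pp'})F_{r,s,m,t}=\delta_{p',t}\,F_{r,s,m+j,p}.
\]

Let us write this in matrix form. Put $d=\chi(p/p')$, $d_1=\chi(x/x')$ and $d_2=\chi(y/y')$. Then
\begin{equation}\label{delta}
\Delta(\zeta^j\otimes e_{pp'})=\sum_{d_2-d_1=j}a_p(x,y)a_{p'}(x',y')\,(\zeta^{d_2-d}\otimes e_{xx'})\otimes(\zeta^{d-d_1}\otimes e_{yy'}),
\end{equation}
where the sum over $x,x',y,y'$ is understood entrywise.

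We next split \eqref{delta} according to weights. Say that $\zeta^j\otimes e_{pp'}$ has \emph{right weight} $d+j$ and \emph{left weight} $d-j$. Let $U=\sum_p\zeta^{\chi(p)}\otimes e_{pp}$. For $c\in\Z$, define normal complete isometries $\iota_c,\iota_c':\B(K)\to\M$ and their normal, completely contractive left inverses by
\begin{align*}
\iota_c(X)&=\zeta^cU^*(1\otimes X)U,&\alpha_c(z)&=\textstyle(\int_\T\otimes\,\id)(\zeta^{-c}UzU^*),\\
\iota_c'(X)&=\zeta^{-c}U(1\otimes X)U^*,&\alpha_c'(z)&=\textstyle(\int_\T\otimes\,\id)(\zeta^{c}U^*zU).
\end{align*}
Thus $\alpha_c(z)_{pp'}$ and $\alpha_c'(z)_{pp'}$ are the Fourier coefficients of the function $z_{pp'}$ at $c-d$ and $d-c$, respectively. The maps $Q_c=\iota_c\alpha_c$ and $P_c=\iota_c'\alpha_c'$ project onto right weight $c$ and left weight $c$.

In each term of \eqref{delta}, the second factor has right weight $d+j$. The right weight of the first factor and the left weight of the second are both equal to $d_1+d_2-d$. Therefore
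\begin{equation}\label{weights}
\Delta Q_c=(\id\otimes Q_c)\Delta,\qquad(Q_c\otimes\id)\Delta=(\id\otimes P_c)\Delta.
\end{equation}

It is convenient to enlarge $K$ to $\Kt=\ell^2(\pm q^\Z)$, on which the shift $S\delta_p=\delta_{qp}$ is unitary. Operators on $K$ and $H$ are extended by zero, and functionals on $\B(K)$ are extended by compression. Let $g(x,y,l)$ be a real function of $x,y\in\pm q^\Z$ and $l\in\Z$. Define $V[g]:\Kt\otimes\Kt\to L^2(\T)\otimes\Kt\otimes\ell^2(\Z)$ by
\[
V[g](\delta_x\otimes\delta_y)=\sum_lg(x,y,l)\,\zeta^{\chi(y/x)}\otimes\delta_{xyq^l}\otimes\delta_l.
\]
The images of two distinct basis vectors are orthogonal, unless their indices are $(x,y)$ and $(-x,-y)$. Hence
\begin{equation}\label{Vnorm}
\|V[g]\|\le\sqrt2\,\sup_{x,y}\|g(x,y,\cdot)\|_{\ell^2(\Z)}.
\end{equation}
We write $V$ for the operator belonging to $g(x,y,l)=a_{xyq^l}(x,y)$. With $T\delta_l=\delta_{l+1}$ on $\ell^2(\Z)$, put
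\[
\Gamma_c(z)=V^*(z\otimes T^{-c})V\in\B(K\otimes K)\qquad(z\in\M).
\]

\begin{lemma}\label{reduction}
Let $c\in\Z$.
\begin{itemize}
\item[(i)] If $m\in Z_1$, then $m\circ Q_c\in Z_1$.
\item[(ii)] Let $\varphi\in\B(K)^*$. Then $\varphi\circ\alpha_c\in Z_1$ if and only if $[\varphi,\psi](\Gamma_c(z))=0$ for all $\psi\in\B(K)^*$ and $z\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{weights}, $(m\circ Q_c)\bx n=m\bx(n\circ P_c)$. This is weak$^*$ continuous in $n$.

(ii) Take $z=\zeta^j\otimes e_{pp'}$, and write $p=xyq^l$ and $p'=x'y'q^{l'}$. The coefficient of $e_{xx'}\otimes e_{yy'}$ in $\Gamma_c(z)$ is $a_p(x,y)a_{p'}(x',y')$ if $d_2-d_1=j$ and $l'-l=c$. Otherwise it is $0$. Since $l'-l=d_1+d_2-d$, formula \eqref{delta} and normality give
\[
(\alpha_c\otimes\id)\Delta=(\id\otimes\iota_c')\Gamma_c.
\]
For $m=\varphi\circ\alpha_c$ it follows that
\[
(m\bx n-m\dm n)(z)=[\varphi,n\circ\iota_c'](\Gamma_c(z)).
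\]
Every $\psi\in\B(K)^*$ is of the form $n\circ\iota_c'$.
\end{proof}

The behaviour of $V$ at infinity is described by a single sequence. Put $t(l)=l(l+1)/2$ and
\[
\beta(l)=qc_q\,q^{t(l)}\sum_{r\ge0}\frac{(-1)^rq^{2r(r+l+1)}}{(q^2;q^2)_r}
=qc_q\sum_{r\ge0}\frac{(-q)^r\,q^{t(l+2r)}}{(q^2;q^2)_r}\qquad(l\in\Z).
\]
The second expression shows that $\beta\in\ell^1(\Z)$. For $c\in\Z$, let
\[
f_c(w)=\sum_{l\in\Z}\beta(l)\beta(l+c)w^l,\qquad
\pi_c(w)=\begin{cases}1&\text{if $c$ is odd},\\1+w&\text{if }c=0,\\1-w^2&\text{if $c$ is even and }c\ne0.\end{cases}
\]

\begin{lemma}\label{product}
For $|w|>q$ we have
\begin{equation}\label{fc}
f_c(w)=q^2c_q^2\,q^{t(c)}\,
\frac{(q^2,\,-q^{c+2}w,\,-q^{-c}/w,\,q^{2+c}/w,\,q^{2-c}/w;\,q^2)_\infty}{(q^2/w^2;q^2)_\infty}.
\end{equation}
In particular $\sum_l\beta(l)^2=1$, and $f_c/\pi_c$ is holomorphic and zero-free near $\T$.
\end{lemma}

\begin{proof}
Insert the second expression for $\beta$, with summation indices $r$ and $s$. Substitute $l=v-r-s$. Then
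\[
t(l+2r)+t(l+c+2s)=v^2+v(c+1)+(s-r)^2+(s-r)c+t(c).
\]
So, with absolute convergence for $|w|>q$,
\[
f_c(w)=q^2c_q^2\,q^{t(c)}\sum_{v\in\Z}q^{v^2+v(c+1)}w^v
\sum_{r,s\ge0}\frac{(-q/w)^{r+s}\,q^{(s-r)^2+(s-r)c}}{(q^2;q^2)_r(q^2;q^2)_s}.
\]
We now use three classical identities from \cite[Ch.\ 1]{GR}. By Jacobi's triple product, the sum over $v$ is $(q^2,-q^{c+2}w,-q^{-c}/w;q^2)_\infty$. By Euler's identity,
\begin{align*}
\sum_{s\ge0}\frac{(-q/w)^sq^{s^2-2rs+sc}}{(q^2;q^2)_s}&=(q^{2+c-2r}/w;q^2)_\infty\\
&=(q^{2+c}/w;q^2)_\infty\,(-q^c/w)^rq^{-r(r-1)}(q^{-c}w;q^2)_r.
\end{align*}
By the $q$-binomial theorem, the remaining sum over $r$ is
\[
\sum_{r\ge0}\frac{(q^{-c}w;q^2)_r}{(q^2;q^2)_r}\Big(\frac{q^2}{w^2}\Big)^r=\frac{(q^{2-c}/w;q^2)_\infty}{(q^2/w^2;q^2)_\infty}.
\]
This proves \eqref{fc}. Since $(-1;q^2)_\infty=2(-q^2;q^2)_\infty$, we get $f_0(1)=1$.

For odd $c$, no factor in \eqref{fc} vanishes on $\T$. For even $c$, the product $(-q^{c+2}w,-q^{-c}/w;q^2)_\infty$ has exactly one zero on $\T$, a simple one at $-1$. The product $(q^{2+c}/w,q^{2-c}/w;q^2)_\infty$ has no zero on $\T$ if $c=0$. For all other even $c$ it has exactly one, a simple zero at $1$.
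\end{proof}

The index set $I$ has two ends. For $N\ge0$, let $E_N$ be the projection onto the span of the $\delta_p$ with $\chi(p)>N$. Let $F_N$ be the projection onto the span of the $\delta_{q^k}$ with $k<-N$, and put $F_N^\perp=1_K-F_N$. Then $1_K-E_N-F_N$ has finite rank. The first end corresponds to the region at infinity of $\G$, and the second to its diagonal torus.

We compare $V$ with three model operators $V_\infty=V[g_\infty]$, $V_1=V[g_1]$ and $V_2=V[g_2]$. Here
\[
g_\infty(x,y,l)=\epsilon(xq^l,y)\beta(l),\qquad
\epsilon(x,y)=\begin{cases}1&\text{if }y>0,\\ \sgn(x)(-1)^{\chi(x)}&\text{if }y<0.\end{cases}
\]
The functions $g_1$ and $g_2$ are the indicators of the conditions $yq^l=1$ and $xq^l=1$, respectively.

\begin{prop}\label{asymp}
Fix $N_0\ge0$. As $N\to\infty$,
\begin{itemize}
\item[(i)] $\|(V-V_\infty)(E_N\otimes E_N)\|\to0$;
\item[(ii)] $\|(V-V_1)(F_{N_0}^\perp\otimes F_N)\|\to0$;
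\item[(iii)] $\|(V-V_2)(F_N\otimes F_{N_0}^\perp)\|\to0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $l\in\Z$ and signs $\sigma,\tau$. Let $x=\sigma q^j$, $y=\tau q^k$ and $p=xyq^l$, with $j$ and $k$ large. In the series defining $\Psi$, substitute $n=k-1-r$ and use
\[
(-\tau q^{2-2k};q^2)_n=\tau^nq^{n(n+1-2k)}\frac{(-\tau q^{2r+2};q^2)_\infty}{(-\tau q^{2k};q^2)_\infty}.
\]
The exponents of $q$ in \eqref{ap} add up to
\[
k+\tfrac12(2k+l-1)(2k+l-2)+2n(n+1-2k-l)=1+t(l)+2r(r+l+1).
\]
Denote the square root in \eqref{ap} by $\rho_{j,k}$. We obtain
\begin{align*}
a_p(x,y)={}&-s(x,y)\tau^j(-1)^l\,qc_q\,q^{t(l)}\rho_{j,k}\\
&\times\sum_{r\le k-1}(-1)^rq^{2r(r+l+1)}
\frac{(-\tau q^{2r+2},\,\sigma\tau q^{2j-2r};q^2)_\infty}{(-\tau q^{2k};q^2)_\infty(q^2;q^2)_{k-1-r}}.
\end{align*}
Here $\rho_{j,k}\to1$ as $j,k\to\infty$. The denominators are at least $(q^2;q^2)_\infty^2$, and the numerators are $O(q^{-r^2})$, uniformly in $j,k\ge1$. By dominated convergence, the sum tends to
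\[
\Sigma_\tau=\frac1{(q^2;q^2)_\infty}\sum_{r\in\Z}(-1)^rq^{2r(r+l+1)}(-\tau q^{2r+2};q^2)_\infty.
\]

For $\tau=-1$, the terms with $r<0$ vanish, so $qc_q\,q^{t(l)}\Sigma_{-1}=\beta(l)$. To find $\Sigma_1$, expand
\[
(-\tau q^{2r+2};q^2)_\infty=\sum_{v\ge0}\frac{\tau^vq^{v(v+1)+2rv}}{(q^2;q^2)_v}.
\]
The resulting double series converges absolutely. If $h=l+1+v$ is odd, then $\sum_r(-1)^rq^{2r(r+h)}=0$, by the substitution $r\mapsto-h-r$. So only the indices $v\equiv l+1\pmod2$ contribute, and $\Sigma_1=(-1)^{l+1}\Sigma_{-1}$. For both values of $\tau$, this gives
\[
\epsilon(xq^l,y)\,a_{xyq^l}(x,y)\longrightarrow\beta(l)\qquad(j,k\to\infty).
\]
As functions of $l$, both sides are unit vectors in $\ell^2(\Z)$, by \eqref{orth} and Lemma \ref{product}. The convergence therefore holds in $\ell^2(\Z)$, and \eqref{Vnorm} yields (i).

(ii) By \eqref{orth} and \eqref{Vnorm}, it is enough to show that $a_x(x,q^k)\to1$ as $k\to-\infty$, uniformly for $\chi(x)\ge-N_0$. We have
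\[
a_x(x,q^k)=qc_q\,q^{k(k-1)/2}\sqrt{(-q^{2k};q^2)_\infty}\;\Psi\big(-q^{2-2k};\,q^{2-2k}\kappa(x);\,q^2\big).
\]
The last factor tends uniformly to $\Psi(0;0;q^2)=(q^2;q^2)_\infty$. Furthermore,
\[
q^{k(k-1)}(-q^{2k};q^2)_\infty=(-q^2;q^2)_{-k}\,(-1;q^2)_\infty\longrightarrow2(-q^2;q^2)_\infty^2.
\]
By the definition of $c_q$, the limit is $1$.

(iii) For $x>0$, we have $a_y(x,y)=a_y(y,x)$ by \eqref{orth}. So the argument of (ii) applies.
\end{proof}

We close this section by computing $\Gamma_c$ in the three models. Let $D_c=\sum_{y>0}e_{q^cy,y}$. A comparison of matrix entries gives
\begin{equation}\label{near}
V_1^*(z\otimes T^{-c})V_1=\alpha_c(z)\otimes D_c,\qquad
V_2^*(z\otimes T^{-c})V_2=D_c\otimes\alpha_c'(z).
\end{equation}
Next, define a bounded operator $W:\Kt\otimes\Kt\to L^2(\T)\otimes\Kt$ by
\[
W(\delta_x\otimes\delta_y)=\epsilon(x,y)\,\zeta^{\chi(y/x)}\otimes\delta_{xy}.
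\]
The $l$-th component of $V_\infty$ is $\beta(l)\zeta^lW(S^l\otimes1)$. Let $\theta(X)=S^{-1}XS$ for $X\in\B(\Kt)$. Since $\zeta$ commutes with $z$, we find
\begin{equation}\label{far}
V_\infty^*(z\otimes T^{-c})V_\infty=(f_c(\theta)\otimes\id)(\Theta_z),\qquad
\Theta_z=W^*\zeta^czW(S^c\otimes1).
\end{equation}
The map $f_c(\theta)=\sum_l\beta(l)\beta(l+c)\theta^l$ is normal and completely bounded.

\section{Determination of the topological centres}

We now describe the functionals that make up $N_1$ and $N_2$.

\begin{defi}
A functional $\varphi\in\B(\Kt)^*$ is \emph{remote} if $\varphi=\varphi(E_N\cdot E_N)$ for all $N\ge0$.
\end{defi}

Remote functionals may be regarded as functionals on $\B(K)$. They are singular, that is, they vanish on the compact operators. They form a closed subspace which is invariant under composition with $\theta^{\pm1}$.

Let $S'\delta_p=\sgn(p)\delta_{qp}$ and $\theta'(X)=S'^{-1}XS'$. Define
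\begin{align*}
\R_1&=\overline{\operatorname{span}}\,\{\varphi\circ\alpha_c:\ c\in2\Z,\ \varphi\text{ remote},\ \varphi\circ\pi_c(\theta)=0\},\\
\R_2&=\overline{\operatorname{span}}\,\{\varphi\circ\alpha_c':\ c\in2\Z,\ \varphi\text{ remote},\ \varphi\circ\pi_c(\theta')=0\},
\end{align*}
with closures in the norm of $\M^*$. Thus the condition in $\R_1$ is $\varphi\circ\theta=-\varphi$ for $c=0$, and $\varphi\circ\theta^2=\varphi$ for $c\ne0$.

\begin{theorem}\label{main}
For $\G=\widetilde{SU}_q(1,1)$, the topological centres of $L^1(\G)^{**}$ are
\[
Z_1=L^1(\G)\oplus\R_1,\qquad Z_2=L^1(\G)\oplus\R_2.
\]
\end{theorem}

The main step is the case of a single weight.

\begin{prop}\label{weight}
Let $c\in\Z$, and let $\varphi\in\B(K)^*$ be singular.
\begin{itemize}
\item[(i)] $\varphi\circ\alpha_c\in Z_1$ if and only if $\varphi$ is remote and $\varphi\circ\pi_c(\theta)=0$.
\item[(ii)] $\varphi\circ\alpha_c'\in Z_2$ if and only if $\varphi$ is remote and $\varphi\circ\pi_c(\theta')=0$.
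\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma \ref{product}, $f_c/\pi_c$ and its reciprocal have absolutely convergent Laurent series on $\T$. So $\varphi\circ\pi_c(\theta)=0$ is equivalent to $\varphi\circ f_c(\theta)=0$.

For singular $\psi\in\B(K)^*$, the functional $\psi^{EF}=\psi(E_N\cdot F_{N'})$ does not depend on $N$ and $N'$. With analogous notation for the other three corners,
\[
\psi=\psi^{EE}+\psi^{EF}+\psi^{FE}+\psi^{FF},
\]
and $\psi^{EE}$ is remote.

\medskip\noindent\emph{Step 1: sufficiency.} Let $\varphi$ be remote and $\psi$ singular. In $[\varphi,\psi](\Gamma_c(z))$ we may compress $\Gamma_c(z)$ by $E_N\otimes(E_N+F_N)$. By Proposition \ref{asymp},
\[
V\big(E_N\otimes(E_N+F_N)\big)=V_\infty(E_N\otimes E_N)+V_1(E_N\otimes F_N)+o(1)
\]
in norm, as $N\to\infty$. The range of $V_1(E_N\otimes F_N)$ is supported on $l>N$. So the two cross terms in the compression of $\Gamma_c(z)$ have norm at most
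\[
2\|z\|\Big(\sum_{l>N-|c|}\beta(l)^2\Big)^{1/2},
\]
which tends to $0$. The term involving only $V_1$ is an elementary tensor by \eqref{near}, so $[\varphi,\psi]$ vanishes on it. Letting $N\to\infty$ and using \eqref{far}, we obtain
\begin{equation}\label{key}
[\varphi,\psi](\Gamma_c(z))=[\varphi\circ f_c(\theta),\psi^{EE}](\Theta_z).
\end{equation}
If $\varphi\circ f_c(\theta)=0$, the left-hand side thus vanishes for all singular $\psi$. It always vanishes for normal $\psi$. By Lemma \ref{reduction}, $\varphi\circ\alpha_c\in Z_1$.

\medskip\noindent\emph{Step 2: if $\varphi\circ\alpha_c\in Z_1$, then $\varphi$ is remote.} Fix $z\in\M$ and $d\in\Z$. For $k\in\Z$, put $y=q^k$ and $y'=q^{k-d}$, and let
\[
\omega_{k,d}(X)=\langle X\delta_{y'},\delta_y\rangle,\qquad Y_k=(\id\otimes\omega_{k,d})\Gamma_c(z).
\]
We let $k\to-\infty$. By Proposition \ref{asymp}(ii) and \eqref{near},
\[
\big\|F_{N_0}^\perp\big(Y_k-\delta_{c,d}\,\alpha_c(z)\big)F_{N_0}^\perp\big\|\to0\qquad\text{for every }N_0.
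\]
Hence $\varphi^{EE}(Y_k)\to\delta_{c,d}\,\varphi^{EE}(\alpha_c(z))$, and $Y_k\to\delta_{c,d}\,\alpha_c(z)$ weak$^*$. By Lemma \ref{reduction} and \eqref{ultra}, the latter gives $\varphi(Y_k)\to\delta_{c,d}\,\varphi(\alpha_c(z))$.

Next consider $\varphi^{EF}(Y_k)=\varphi(E_0Y_kF_N)$. The range of $V_1(E_0\otimes e_{yy})$ is supported on $l=-k$, and that of $V_2(F_N\otimes e_{y'y'})$ on $l>N$. So, for $N>|k|+|c|$,
\[
\|E_0Y_kF_N\|\le\sqrt2\,\|z\|\Big(\|(V-V_1)(E_0\otimes e_{yy})\|+\|(V-V_2)(F_N\otimes e_{y'y'})\|\Big).
\]
Let first $N\to\infty$ and then $k\to-\infty$. This shows that $\varphi^{EF}(Y_k)\to0$. In the same way $\varphi^{FE}(Y_k)\to0$.

Finally, for each fixed $k$, Proposition \ref{asymp}(iii) and \eqref{near} give
\[
\varphi^{FF}(Y_k)=\varphi^{FF}(D_c)\,\omega_{k,d}(\alpha_c'(z)).
\]
Adding the four corners, we arrive at
\[
\delta_{c,d}\,(\varphi-\varphi^{EE})(\alpha_c(z))=\lim_{k\to-\infty}\varphi^{FF}(D_c)\,\omega_{k,d}(\alpha_c'(z)).
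\]
The choice $d=c+1$ and $z=\iota_c'(D_{c+1})$ shows that $\varphi^{FF}(D_c)=0$. The choice $d=c$ then gives $\varphi=\varphi^{EE}$, since $\alpha_c$ is onto.

\medskip\noindent\emph{Step 3: if $\varphi\circ\alpha_c\in Z_1$, then $\mu=\varphi\circ f_c(\theta)$ is zero.} By Step 2, $\varphi$ is remote, and hence so is $\mu$. By \eqref{key},
\begin{equation}\label{mu}
[\mu,\psi](\Theta_z)=0\qquad(\psi\text{ remote},\ z\in\M).
\end{equation}
The $(x,x')$ entry of $(\id\otimes\omega_{k,0})\Theta_z$ is the Fourier coefficient of $z_{xq^k,\,x'q^{k+c}}$ at $-\chi(x/x')$. In other words,
\[
(\id\otimes\omega_{k,0})\Theta_z=\theta^k\big(\alpha_{-c}(z)S^c\big).
\]
If $X=E_{|c|}XE_{|c|}$, then $z=\iota_{-c}(XS^{-c})$ is an element of $\M$ with $\alpha_{-c}(z)S^c=X$.

Put $k_r=|c|+4^r$ for $r\in\N$. Every weak$^*$ cluster point of $(\omega_{k_r,0})$ is remote. So \eqref{mu} and \eqref{ultra} give
\begin{equation}\label{cont}
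\mu\big(w^*\text{-}\lim_\U\theta^{k_r}(X)\big)=\lim_\U\mu(\theta^{k_r}(X))
\end{equation}
for all such $X$ and all free ultrafilters $\U$.

Let $Y\in\B(\Kt)$, and let $G_r$ be the projection onto the span of the $\delta_p$ with $|\chi(p)|\le r$. For $J\subseteq\N$ put
\[
X_J=\sum_{r\in J}\theta^{-k_r}(G_rYG_r).
\]
The summands are supported on the disjoint windows $|\chi(p)-k_r|\le r$. Hence $\|X_J\|\le\|Y\|$, $X_J=E_{|c|}X_JE_{|c|}$, and
\[
G_r\,\theta^{k_r}(X_J)\,G_r=1_J(r)\,G_rYG_r.
\]
It follows that $\theta^{k_r}(X_J)-1_J(r)Y\to0$ weak$^*$. Moreover $\mu(\theta^{k_r}(X_{\{s\}}))=0$, since $X_{\{s\}}$ has finite rank. Together with \eqref{cont}, these are the hypotheses of Lemma \ref{hump}. So $\mu(Y)=0$, and (i) is proved.

\medskip
(ii) Let $\gamma$ be the involutive $*$-automorphism of $\M$ given by
\[
\gamma(\zeta^j\otimes e_{pp'})=\eta(p)\eta(p')\,\zeta^{-j}\otimes e_{pp'}.
\]
By \eqref{orth} and \eqref{delta}, $\Delta\gamma$ is the flip of $(\gamma\otimes\gamma)\Delta$. So $u\mapsto u\circ\gamma$ is an anti-automorphism of $A$, and
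\begin{equation}\label{flip}
Z_2=\{m\circ\gamma:m\in Z_1\}.
\end{equation}
Regard $\eta$ as a diagonal unitary on $\Kt$. Then $\alpha_c\gamma=\operatorname{Ad}\eta\circ\alpha_c'$ and $\eta S\eta=S'$. Composition with $\operatorname{Ad}\eta$ preserves singular functionals and remote functionals. So (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $m\in\R_1$ is unchanged under compression by $1\otimes E_N$. The compressions of an element of $A$ tend to $0$ in norm. So the sum $A+\R_1$ is direct and closed. It is contained in $Z_1$ by Proposition \ref{weight}.

Conversely, let $m\in Z_1$. The Fej\'er sums
\[
\mathcal F_N=\sum_{|c|<N}\Big(1-\frac{|c|}N\Big)Q_c
\]
are averages of automorphisms of $\M$, and hence contractions. For $u\in A$ we have $u\circ\mathcal F_N\to u$ in norm, since finite sums of functionals of pure right weight are dense in $A$. By \eqref{weights},
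\[
(m\bx u)\circ\mathcal F_N=m\bx(u\circ\mathcal F_N)\longrightarrow m\bx u.
\]
Lemma \ref{essential} now shows that $m\circ\mathcal F_N\to m$ in norm.

It thus suffices to prove that $m\circ Q_c\in A+\R_1$ for each $c$. By Lemma \ref{reduction}, $m\circ Q_c=(m\circ\iota_c)\circ\alpha_c$ belongs to $Z_1$. Write $m\circ\iota_c=\varphi_0+\varphi$, with $\varphi_0$ normal and $\varphi$ singular. Then $\varphi_0\circ\alpha_c\in A$, and so $\varphi\circ\alpha_c\in Z_1$. By Proposition \ref{weight}, $\varphi=0$ if $c$ is odd, and $\varphi\circ\alpha_c\in\R_1$ if $c$ is even.

The formula for $Z_2$ follows from \eqref{flip}, since composition with $\gamma$ maps $\R_1$ onto $\R_2$.
\end{proof}

\begin{rem}
The spaces $\R_i$ are the ideals $N_i$ of Theorem \ref{general}. Indeed, the Haar weight of $z^*z$ is $\sum_pp^{-2}\int_\T\|z(\lambda)\delta_p\|^2\,d\lambda$ \cite[\S4]{KK}. It is finite on a dense subset of $\C$. For such $z$, the operators $\alpha_c(z)E_0$ and $\alpha_c'(z)E_0$ are Hilbert--Schmidt. So $\R_i\subseteq N_i$, and equality follows by comparing the two decompositions of $Z_i$.
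\end{rem}

\section{Comparison of the two centres, and the algebra $\LUC(\G)^*$}

We finish by exhibiting concrete elements. Fix a Banach limit $\Lambda$ on $\ell^\infty(\N)$. For $j,d\in\Z$, define $m_{j,d}\in\M^*$ by
\[
m_{j,d}(z)=\Lambda\Big(k\mapsto\int_\T\lambda^{-j}\langle z(\lambda)\delta_{q^k},\delta_{q^{k+d}}\rangle\,d\lambda\Big).
\]
This functional takes the value $1$ at $\zeta^j\otimes D_d$. It vanishes on every $\zeta^i\otimes e_{pp'}$, so it is not normal.

\begin{cor}\label{asym}
Let $\G=\widetilde{SU}_q(1,1)$. Then $m_{j,d}\in Z_1$ if and only if $d+j$ is even and non-zero. Likewise, $m_{j,d}\in Z_2$ if and only if $d-j$ is even and non-zero. In particular,
\[
m_{1,1}\in Z_1\setminus Z_2,\qquad m_{-1,1}\in Z_2\setminus Z_1,\qquad m_{2,0}\in(Z_1\cap Z_2)\setminus L^1(\G).
\]
So the topological centres of $L^1(\G)^{**}$ are different, and $L^1(\G)$ is not strongly Arens irregular.
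\end{cor}

\begin{proof}
The functional $\varphi_d(X)=\Lambda(k\mapsto\langle X\delta_{q^k},\delta_{q^{k+d}}\rangle)$ is remote and non-zero. It is invariant under both $\theta$ and $\theta'$. We have
\[
m_{j,d}=\varphi_d\circ\alpha_{d+j}=\varphi_d\circ\alpha_{d-j}'.
\]
Now apply Proposition \ref{weight}, noting that $\pi_c(1)=0$ exactly when $c$ is even and non-zero.
\end{proof}

\begin{cor}\label{luc}
For $\G=\widetilde{SU}_q(1,1)$, the topological centre of $\LUC(\G)^*$ is strictly larger than $M(\G)$.
\end{cor}

\begin{proof}
Let $m=m_{2,0}$. Since $Z_1$ is an algebra, $m\circ L_u=u\bx m\in Z_1$ for all $u\in A$. By \eqref{luccentre}, the restriction of $m$ to $\LUC(\G)$ lies in $Z_t(\LUC(\G)^*)$. If this restriction belonged to $M(\G)$, we would have $A\bx m\subseteq A$. As $m\in Z_2$, Lemma \ref{essential} would then give $m\in A$, a contradiction.
\end{proof}

\end{document}
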